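# From prelife to life: proof of species selection and arrested coarsening in a polymer toy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hilhorst's model of the prelife-to-life transition, each site of a chain carries a binary polymer. Every monomer has fugacity $z$, and neighboring polymers gain a factor $\omega$ for each letter of their common prefix. Simulations suggested that for $1/\omega<z<1/2$ the chain breaks up into blocks of growing polymers, one species to a block, and that the blocks eventually stop coarsening. We prove this for finite and infinite chains and for a class of reversible dynamics that includes the heat bath, whenever $\xi=\log(\omega/2)/\log(z\omega)$ is not an integer. Every polymer grows linearly, and its initial monomers freeze exponentially fast, uniformly in the system size. The smallest possible block has exactly $\lfloor\xi\rfloor+1$ sites, and block sizes have an exponential tail. We also prove the conjectured equilibrium phase boundary and the exponent $1/3$, find the critical amplitude, and determine the critical length distribution, which corrects an earlier numerical estimate.

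## 1 Introduction

How a few long polymer sequences came to dominate a prebiotic mixture is a question that simple models can address only in part. Those of Dyson [2], Wu and Higgs [3], and Chen and Nowak [4] contain an explicit autocatalytic term. Hilhorst [1] proposed a lattice model in which selection arises from an attraction between polymers with similar sequences.

The principal finding of [1] is a dynamical symmetry breaking. Above a critical fugacity the chain forms blocks of nearly identical polymers. These blocks coarsen for a while and then appear to freeze, while the polymers continue to grow. The evidence consists of simulations and a heuristic argument, and [1] notes that very slow further coarsening is not excluded. The equilibrium phase boundary and critical exponent are likewise obtained heuristically or numerically. We know of no later proof of these statements.

Our main result, Theorem 1, shows that coarsening does stop, even on the infinite chain. It gives the exact minimal block size, exponential bounds on the freezing time, and exponential decay of correlations in the final state. The difficulty is that the growing system has no stationary distribution and no evident monotonicity, since a polymer may pull its neighbor into a sequence that is later abandoned.

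Section 2 defines the model. Section 3 treats the equilibrium and section 4 the time evolution; from section 3 the latter uses only Proposition 1. Section 5 compares our results and methods with earlier work, and section 6 concludes. A spectral estimate is proved in the Appendix.

## 2 Model

A *word* is a sequence of letters $\pm1$, viewed as a path from the root of the binary tree. The *overlap* $\ell(p,p')$ of two words is the length of their longest common prefix.

Let $\Lambda$ be an interval of $\mathbb Z$. Each site $i\in\Lambda$ carries a finite, possibly empty word $P_i$, the polymer, of length $n_i$. Write $\ell_{ij}=\ell(P_i,P_j)$. For finite $\Lambda$ a configuration has weight

$$\pi(P)=z^{\sum_i n_i}\,\omega^{\sum_i\ell_{i,i+1}},\qquad z>0,\quad\omega>1. \tag{2.1}$$

A *move* appends a letter to one polymer or deletes its last letter. It changes a word $p$ into $ps$, or conversely. Let $k\in\{0,1,2\}$ be the number of neighbors having $ps$ as a prefix. The addition occurs at rate $a_k>0$ and the deletion at rate $b_k>0$, where

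$$a_k/b_k=z\omega^k. \tag{2.2}$$

This is detailed balance with respect to $\pi$. The heat bath rule $b_k=1/(1+z\omega^k)$ and the Metropolis rule are special cases.

Let $\Gamma$ be three times the largest rate. Give each site three Poisson clocks of rate $\Gamma/3$, one for each move, and accept a proposed move with probability equal to its rate divided by $\Gamma/3$. In any bounded time interval, the sites whose clocks do not ring cut an infinite chain into finite pieces. The construction therefore also defines the dynamics for infinite $\Lambda$, as a limit of finite chains.

We will use two elementary properties.

* The dynamics is invariant in law under automorphisms of the rooted tree.
* A neighbor $j$ has no influence on the rates of site $i$ when $\ell_{ij}<n_i$.

Extending $q$ adjacent identical polymers by a common letter, of either sign, carries the weight

$$w_q=2z^q\omega^{q-1}=(2/\omega)(z\omega)^q. \tag{2.3}$$

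Following [1], we call the region $1/\omega<z<1/2$ *regime III*. There $\omega>2$, and $w_q$ increases with $q$ and crosses 1 at

$$\xi=\frac{\log(\omega/2)}{\log(z\omega)}>1.$$

We set $q_*=\lfloor\xi\rfloor+1$.

## 3 Equilibrium

### 3.1 Phase diagram

**Proposition 1.** *The partition function $Z_N=\sum_P\pi(P)$ of a chain of $N$ sites is finite if and only if $w_q<1$ for all $q\le N$. In particular, it is finite for all $N$ if and only if $z<1/2$ and $z\omega\le1$.*

*Proof.* Call an interval $J$ a component at level $k\ge1$ if it is maximal among intervals whose polymers have length at least $k$ and share their first $k$ letters. The weight (2.1) is the product of $z^{|J|}\omega^{|J|-1}$ over all levels and components.

Let $h_J$ be the number of levels at which $J$ is a component. These levels are consecutive, and they start just after the levels of all components strictly containing $J$. Hence the numbers $h_J$ determine the components at every level. The configuration is then fixed by choosing one letter for each component at each level. So

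$$Z_N\le\prod_J\sum_{h\ge0}w_{|J|}^h.$$

Conversely, configurations with $q$ adjacent identical polymers and all others empty give $Z_N\ge\sum_h w_q^h$. ∎

This proves the phase boundary $z_{\rm c}=\min(1/2,1/\omega)$ proposed in [1].

### 3.2 Reduced transfer matrix

Impose a cutoff $n_i\le K\le\infty$, and put $r=\sqrt{2z}$, $x=z\omega$ and $\beta=\omega/(\omega-1)$. As in [1], one may sum over the letters at fixed lengths. Using $\omega^\ell=1+\beta^{-1}\sum_{k=1}^\ell\omega^k$, we obtain $Z_N=\sum_{n,m}r^{n+m}(T^{N-1})_{nm}$ with

$$T_{nm}=r^{n+m}\Big[1+\beta^{-1}\sum_{k=1}^{\min(n,m)}(\omega/2)^k\Big]=\sum_{k=0}^{\min(n,m)}r^{n-k}\,d_k\,r^{m-k}.$$

Here $d_0=1$ and $d_k=x^k/\beta$ for $k\ge1$.

The matrix $T$ has positive entries, and for $K=\infty$ it is trace class when $r,x<1$. Its largest eigenvalue $\lambda_0$ is therefore simple. In the bulk of a long chain, the length distribution is $\psi_n^2$, where $\psi$ is the corresponding normalized eigenvector.

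The matrix $(r^{n-k})_{k\le n}$ has inverse $\psi\mapsto(\psi_k-r\psi_{k-1})_k$. Hence $\psi$ minimizes, with minimum $1/\lambda_0$, the form

$$Q(\psi)=\psi_0^2+\beta\sum_{k=1}^Kx^{-k}(\psi_k-r\psi_{k-1})^2,\qquad\|\psi\|=1.$$

Take $\omega>2$ and $x\le1$ close to 1. With $\sigma=(1-r)(1-r/x)$, expanding the squares gives

$$\begin{aligned}\frac Q\beta-\sigma={}&r\sum_{k\ge1}x^{-k}(\psi_k-\psi_{k-1})^2+\sigma\sum_{k\ge0}(x^{-k}-1)\psi_k^2\\&+(r-\omega^{-1})\psi_0^2+r(1-r)x^{-K-1}\psi_K^2 .\end{aligned}\tag{3.1}$$

The last term is absent for $K=\infty$. In that case the sums converge because $r^2<x$. All terms on the right are nonnegative.

### 3.3 Critical behavior

Let $-\alpha_1=-2.338\ldots$ be the first zero of the Airy function, and let $r_{\rm c}=\sqrt{2/\omega}$.

**Proposition 2.** *Fix $\omega>2$.*

*(i) For $K=\infty$ and $z\uparrow1/\omega$,*

$$\langle n\rangle\sim\frac{2\alpha_1}{3}\left[\frac{r_{\rm c}}{(1-r_{\rm c})^2(1-z\omega)}\right]^{1/3}. \tag{3.2}$$

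*(ii) For $z=1/\omega$ and $K\to\infty$, the law of $n/K$ converges to the density $2\sin^2\pi y$ on $[0,1]$. In particular, $\langle n\rangle/K\to1/2$.*

*Proof.* (i) Define $H$ by $H^3=r/(\sigma\log x^{-1})$. Let $\Psi_H$ be the linear interpolation of the values $H^{1/2}\psi_k$ at the points $k/H$. Since $x^{-k}-1\ge k\log x^{-1}$, the product of (3.1) and $H^2/r$ is at least

$$\int_0^\infty(\Psi_H')^2\,dy+\sum_k\frac kH\psi_k^2+cH\,\Psi_H(0)^2,\qquad c>0. \tag{3.3}$$

On discretizations of a smooth normalized function $\Psi$ with compact support in $(0,\infty)$, the same product tends to $\int(\Psi'^2+y\Psi^2)$. The infimum of this functional is $\alpha_1$. Under the condition $\Psi(0)=0$ it is attained only by multiples of ${\rm Ai}(y-\alpha_1)$.

For the minimizers, (3.3) is thus at most $\alpha_1+o(1)$. The $\Psi_H$ are equicontinuous, the measures $\sum_k\psi_k^2\delta_{k/H}$ are tight, and $\Psi_H(0)\to0$. By lower semicontinuity, every limit point is the normalized Airy function.

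The first two terms of (3.3) are separately lower semicontinuous and their sum converges, so each converges. Thus $\langle n\rangle/H\to\int y\Psi^2$, which equals $2\alpha_1/3$ by the virial theorem.

(ii) Repeat the argument with $H=K$. The second sum in (3.1) vanishes, and the two boundary terms force $\Psi(0)=\Psi(1)=0$. The minimizer of $\int_0^1\Psi'^2$ is $\sqrt2\sin\pi y$. ∎

For $\omega=3.7$ and $z=0.27026$, the right side of (3.2) is about 101; the numerical value reported in [1] is 99.6. Part (ii) shows that the estimate $\langle n\rangle/K\approx0.639$ of [1] is not the limiting value.

## 4 Time evolution

### 4.1 Main result

Throughout this section there is no cutoff, $(z,\omega)$ lies in regime III, and **$\xi$ is not an integer**. Thus $w_q<1$ for $q<q_*$ and $w_q>1$ for $q\ge q_*$. Chains with fewer than $q_*$ sites are positive recurrent by Proposition 1.

**Theorem 1.** *There are constants $v,c,C>0$, depending only on the rates, such that the following holds. Let $\Lambda$ be a finite or infinite interval with at least $q_*$ sites, and let all polymers be initially empty.*

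*(a) Growth and freezing. For all $i\in\Lambda$ and $t\ge0$,*

$$\mathbb P\big(n_i(s)<vs\text{ for some }s\ge t\big)\le Ce^{-ct}. \tag{4.1}$$

*Hence $P_i(t)$ converges almost surely to an infinite word $\eta_i$. With probability at least $1-Ce^{-ct}$, its first $\lfloor vt\rfloor$ letters never change after time $t$.*

*(b) Selection. Call a maximal interval on which $\eta_i$ is constant a block. Almost surely all blocks are finite, each has at least $q_*$ sites, and distinct blocks carry distinct words. Moreover,*

$$\mathbb P(\eta_i=\eta_j)\le Ce^{-c|i-j|}. \tag{4.2}$$

*In particular, the size of the block containing a given site has an exponential tail, uniformly in $\Lambda$.*

*(c) Sharpness. For finite $\Lambda$, every partition into intervals with sizes in $\{q_*,\dots,2q_*-1\}$ is the partition into blocks with positive probability. For $\Lambda=\mathbb Z$, blocks of each of these sizes almost surely have positive density.*

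It follows that the overlap across a block boundary is eventually constant, while overlaps inside a block grow linearly. A chain of $N$ sites with $q_*\le N<2q_*$ almost surely selects a single species.

The proof works on a large scale of time and length. On that scale the polymers form clusters, and reversibility fixes the direction in which each cluster moves.

### 4.2 Isolated segments

A *segment* is an interval of $q$ sites whose two outside neighbors are frozen words, finite or infinite. An empty neighbor is equivalent to a free end. The weight $\pi$ of a segment includes the overlaps with its neighbors.

The generator $\mathcal L$ of a segment is bounded and self-adjoint on $\ell^2(\pi)$. Its Dirichlet form is

$$\mathcal E(f)=\tfrac12\sum_{P,P'}\pi(P)\,{\rm rate}(P\to P')\,\big(f(P)-f(P')\big)^2.$$

**Lemma 1.** *For every $q$ there is $\lambda_q>0$, independent of the frozen words, such that $\mathcal E(f)\ge\lambda_q\|f\|_\pi^2$ in each of the following cases:*

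1. *$q\ge2q_*-1$ and the neighbors are arbitrary;*
2. *$q\ge q_*$ and both neighbors are empty;*
3. *one neighbor is infinite and the other is infinite or empty.*

The proof is in the Appendix. Case 1 gives a bound proportional to the size of the segment. Divide a segment of $M(2q_*-1)$ sites into $M$ equal pieces, and apply the lemma to the moves of each piece with all other sites frozen. Summing, we get

$$\mathcal E(f)\ge M\lambda_{2q_*-1}\|f\|_\pi^2. \tag{4.3}$$

Say that an interval is *at level $n$ within $\Delta$* if all its lengths and internal overlaps differ from $n$ by at most $\Delta$.

**Lemma 2.** *Consider a segment of $q$ sites with $k\in\{0,1,2\}$ infinite neighbors and $2-k$ empty ones. Put*

$$g=w_q\quad(k=0),\qquad g=z^q\omega^{q-1+k}\quad(k\ge1).$$

*Suppose $\mathcal E(f)\ge\lambda\|f\|_\pi^2$ for some $\lambda\ge0$. Start at level $n$ within $\Delta$, with overlap at least $n-\Delta$ with each infinite neighbor. The probability of being at level $n'$ within $\Delta$ at time $\tau$ is at most*

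$$\exp\Big\{\kappa(\Delta+1)+\tfrac12(n'-n)\log g-\lambda\tau\Big\}, \tag{4.4}$$

*where $\kappa$ depends only on $q,z,\omega$.*

*Proof.* Let $B$ be the set of configurations at level $n'$ within $\Delta$. Each is within $O(\Delta)$ moves of $(p,\dots,p)$, where $p$ is its first polymer.

For an infinite word $\eta$ and $k\ge1$, we have

$$\sum_{|p|=m}\omega^{k\ell(p,\eta)}\le\sum_{l\le m}2^{m-l}\omega^{kl}\le\frac{\omega^{km}}{1-2/\omega}.$$

Using the Cauchy–Schwarz inequality when there are two infinite neighbors, we get in all cases $\sum_{|p|=m}\pi(p,\dots,p)\le g^m/(1-2/\omega)$. Therefore $\pi(B)\le e^{O(\Delta+1)}g^{n'}$.

If $k\ge1$, let $B_0$ consist of the initial configuration. If $k=0$, let $B_0$ be its orbit under tree automorphisms, which has at least $2^{n-\Delta}$ elements of equal weight. In both cases $\pi(B_0)\ge e^{-O(\Delta)}g^n$, and the probability in question is the same for all starting points in $B_0$. It equals

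$$\frac{\langle1_{B_0},e^{\tau\mathcal L}1_B\rangle_\pi}{\pi(B_0)}\le e^{-\lambda\tau}\sqrt{\frac{\pi(B)}{\pi(B_0)}}.\qquad∎$$

We also need to compare an interval $A$ inside a finite chain with a segment having free ends. Let $\widetilde{\mathbb P}$ be the law of the chain in which the sites of $A$ ignore their neighbors outside $A$. Only the rates of the two end sites are changed.

Let $\varrho$ be the ratio of the largest to the smallest rate. Over a time $\tau$, the density $d\mathbb P/d\widetilde{\mathbb P}$ is at most $e^{2\Gamma\tau}\varrho^{X}$, where $X$ counts the jumps at these two sites. This count is dominated by a Poisson variable of mean $2\Gamma\tau$. The Cauchy–Schwarz inequality then gives, for any event $G$ in this time interval,

$$\mathbb P(G)\le e^{b\tau}\,\widetilde{\mathbb P}(G)^{1/2},\qquad b=\Gamma(1+\varrho^2). \tag{4.5}$$

The constant $b$ does not depend on $A$. We fix an integer $M$ with $M\lambda_{2q_*-1}>2b$, and set

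$$L=M(2q_*-1),\qquad R=L+q_*.$$

### 4.3 Growth in the unstable regime

For an interval $J\subsetneq\Lambda$, let $c_J$ be the minimum of its lengths and internal overlaps. This is the length of the prefix common to all its polymers. Define its *protrusion* by

$$D_J=c_J-\max\{\ell_{jj'}:\ j\in J,\ j'\in\Lambda\setminus J,\ |j-j'|=1\}.$$

**Proposition 3.** *There is $v_0>0$ such that for every $\varepsilon>0$ there are $c,T_0>0$ with the following property. Let $|\Lambda|\ge q_*$, $i\in\Lambda$ and $T\ge T_0$. Suppose that initially*

* *$n_j\le T$ for $|j-i|\le R$;*
* *$D_J\le0$ for every interval $J\subset\Lambda\cap(i-q_*,i+q_*)$ with $|J|<q_*$.*

*Then*

$$\mathbb P\big(n_i(t)<n_i(0)+v_0t-\varepsilon T\text{ for some }t\le T\big)\le e^{-cT}. \tag{4.6}$$

*Proof.* It suffices to treat finite $\Lambda$ and $i=0$. The value of $v_0$ is specified in step 2 and depends only on the rates.

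Suppose the statement fails for some $\varepsilon$. Then there are times $T_\nu\to\infty$, chains $\Lambda_\nu$ and admissible initial states for which the probability in (4.6) is $e^{-o(T_\nu)}$. Passing to a subsequence, we may assume that the window $W=\Lambda_\nu\cap[-R,R]$ is fixed.

*Step 1. A limiting path.* For $0\le s\le1$, let $Y_\nu(s)$ be the vector of all lengths and overlaps in $W$ at time $sT_\nu$, divided by $T_\nu$. Let $\mathcal K$ be the set of paths whose coordinates start in $[0,1]$ and are $4\Gamma$-Lipschitz. It is compact in the uniform norm.

Given $\delta>0$, cut $[0,1]$ into equal pieces of length $h\le\delta/(8\Gamma)$. Except with probability exponentially small in $T_\nu$, no site of $W$ has more than $2\Gamma hT_\nu$ clock rings in any piece. Linear interpolation then shows that $Y_\nu$ lies within $\delta$ of $\mathcal K$.

Call $Y\in\mathcal K$ *likely* if

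$$\limsup_\nu T_\nu^{-1}\log\mathbb P(\|Y_\nu-Y\|<\delta)=0\quad\text{for every }\delta>0.$$

We denote the coordinates of $Y$ by $\bar n_j$ and $\bar\ell_{jj'}$, and define $\bar c_J$ and $\bar D_J$ from them as above. We claim that some likely path satisfies

$$\bar n_0(s)\le\bar n_0(0)+v_0s-\varepsilon\quad\text{for some }s. \tag{4.7}$$

If not, the compact set of paths in $\mathcal K$ satisfying (4.7) is covered by finitely many open balls of exponentially small probability. By compactness, for small $\delta$ these balls contain every path that satisfies (4.7) and lies within $\delta$ of $\mathcal K$. The probability in (4.6) would then be exponentially small, a contradiction.

Fix such a likely path $Y$. It is a uniform limit of rescaled trajectories. Hence $\bar\ell_{jj'}\le\min(\bar n_j,\bar n_{j'})$, and $\bar D_J(0)\le0$ for the intervals in the hypothesis. Also,

$$\bar\ell_{jj'}\text{ is locally constant wherever }\bar\ell_{jj'}<\min(\bar n_j,\bar n_{j'}), \tag{4.8}$$

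because a single move cannot change an overlap that is shorter than both polymers.

Call $s\in(0,1)$ *regular* if all coordinates are differentiable at $s$. Almost every time is regular. If $\bar\ell_{jj'}=\bar n_j$ at a regular time, their derivatives agree, since $\bar n_j-\bar\ell_{jj'}$ has a minimum there.

*Step 2. Velocities of clusters.* At a given time, a *cluster* is a maximal interval $A\subset W$ whose lengths and internal overlaps all have the same value $\bar n$. At a regular time they also have the same derivative $u$.

A neighbor $j'$ of an end site $j$ of $A$ is of one of two kinds. Either $\bar\ell_{jj'}<\bar n$, or $\bar\ell_{jj'}=\bar n<\bar n_{j'}$. In the second case we call $j'$ a *leader* of $A$. We show that, at every regular time, a cluster meeting $[-q_*,q_*]$ obeys

$$\begin{cases}u\ge v_0&\text{if }|A|\ge q_*\text{ or }A\text{ has a leader},\\ u\le0&\text{otherwise.}\end{cases}\tag{4.9}$$

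Fix $\zeta\in(0,1)$. Choose $h$ so small that each coordinate at $s+h$ is within $\zeta h$ of its linear extrapolation from $s$. Put

$$G_\nu=\{\|Y_\nu-Y\|<\zeta h\},\qquad\tau=hT_\nu,\qquad\Delta=2\zeta\tau.$$

On $G_\nu$, the interval $A$ is at level $n=\bar nT_\nu$ within $\Delta$ at time $sT_\nu$. A time $\tau$ later it is at level $n+u\tau$ within $\Delta$.

Suppose first that $|A|<L$. Then all neighbors of $A$ lie in $W$. If $h$ is small enough, two things hold on $G_\nu$ throughout this time interval.

* A neighbor that is not a leader has $\ell_{jj'}<n_j$, so it has no influence on $A$.
* For each leader $j'$ there is a fixed integer $m$ with $n_j<m\le n_{j'}$. Its first $m$ letters do not change, so it acts on $A$ like a frozen infinite word.

On $G_\nu$, therefore, $A$ evolves exactly as a segment of the kind in Lemma 2 driven by the same clocks. Its frozen words are determined at time $sT_\nu$, and $k$ is the number of leaders. The Markov property and (4.4) give

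$$\mathbb P(G_\nu)\le\exp\{\kappa+\tau(2\kappa\zeta+\tfrac12u\log g-\lambda)\}.$$

Since $Y$ is likely and $\zeta$ is arbitrary,

$$u\log g\ge2\lambda. \tag{4.10}$$

If $|A|\ge q_*$ or $k\ge1$, then $g>1$, and Lemma 1 allows $\lambda=\lambda_{|A|}>0$. So $u\ge2\lambda_{|A|}/\log g$. Otherwise $g<1$, and taking $\lambda=0$ gives $u\le0$.

Suppose next that $|A|\ge L$. Choose $L$ consecutive sites of $A$, and apply (4.5), Lemma 2 with $k=0$, and (4.3) to them. In the same way we obtain

$$0\le b+\tfrac14u\log w_L-\tfrac12M\lambda_{2q_*-1}.$$

By the choice of $M$, this is a positive lower bound on $u$.

Let $v_0$ be the least of the finitely many positive lower bounds just found. This proves (4.9).

*Step 3. Small intervals never protrude.* We show by induction on $|J|$ that $\bar D_J\le0$ at all times, for the intervals $J$ in the hypothesis. Consider a time at which $\bar D_J>0$.

Suppose that $\max_{j\in J}\bar n_j>\bar c_J$. The cluster of a maximizing site is then a proper subinterval of $J$, because the overlaps across the boundary of $J$ are less than $\bar c_J$. By maximality it has no leader. Its protrusion is therefore positive, contrary to the induction hypothesis.

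Hence all lengths in $J$ equal $\bar c_J$, and $J$ is a cluster without a leader. If the time is regular, (4.9) gives $\bar c_J'\le0$.

Now take a boundary bond, with $j\in J$ and $j'\notin J$. We have $\bar\ell_{jj'}<\bar n_j$. If also $\bar\ell_{jj'}<\bar n_{j'}$, then $\bar\ell_{jj'}'=0$ by (4.8). Otherwise $j$ is a leader of the cluster of $j'$, and $\bar\ell_{jj'}'=\bar n_{j'}'\ge v_0$.

Thus $\bar D_J'\le0$ almost everywhere on the set where $\bar D_J>0$. Since $\bar D_J$ is Lipschitz and $\bar D_J(0)\le0$, it never becomes positive.

*Step 4. Conclusion.* By step 3, the cluster of site 0 always has either at least $q_*$ sites or a leader. By (4.9), $\bar n_0'\ge v_0$ almost everywhere. This contradicts (4.7). ∎

### 4.4 Proof of Theorem 1

We use Proposition 3 with $\varepsilon=\min(1/2,v_0/4)$, and put $v=v_0/2$.

**(a)** The empty state satisfies the hypotheses. Outside the event in (4.6), we have $n_i(s)\ge v_0s-v_0T/4\ge vs$ for $T/2\le s\le T$. A union bound over $T=2t,4t,8t,\dots$ gives (4.1), after adjusting $C$ to cover small $t$. A letter can change only if it is first deleted, so the other assertions follow.

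**(b)** Let $m=\lceil|i-j|/2\rceil\ge1$ and $t=m/(e^2\Gamma)$. Using the same clocks, run the chain restricted to $\Lambda\cap(i-m,i+m)$.

Its polymer at $i$ can differ from the true one at time $t$ only if the clocks of $m$ successive sites ring in order, from the edge of this interval to $i$. This has probability at most

$$2(\Gamma t)^m/m!\le2e^{-m}.$$

Do the same around $j$. The two restricted chains are independent, and each is invariant under tree automorphisms. Their polymers at $i$ and $j$ therefore have overlap at least $\lfloor vt\rfloor$ with probability at most $2^{-\lfloor vt\rfloor}$. Together with (a), this gives

$$\mathbb P(\eta_i=\eta_j)\le2^{-\lfloor vt\rfloor}+4e^{-m}+2Ce^{-ct},$$

which is (4.2) with new constants. If the block of $i$ has more than $2d$ sites, it contains $i-d$ or $i+d$. So block sizes have an exponential tail, and all blocks are finite.

Let $J$ be a block. Its overlaps with its neighbors are eventually constant, while its lengths diverge. From some integer time $t_0$ onward, $J$ therefore evolves as a segment with free ends driven by its own clocks.

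If $|J|<q_*$, this segment is positive recurrent by Proposition 1. It almost surely returns to the empty state at arbitrarily late times, which contradicts (a). There are only countably many pairs $(J,t_0)$, so almost surely every block has at least $q_*$ sites.

Finally, two disjoint segments started at time $t_0$ are independent, given their states at that time. The law of the limiting word of either one, on the event that it exists, has no atoms. Indeed, it is invariant under reversing the sign of the $k$th letter, for every $k$ exceeding the lengths at time $t_0$. The two limits thus coincide with probability zero, and countability again completes the argument.

**(c)** For finite $\Lambda$, take the prescribed partition. For $\Lambda=\mathbb Z$, take one interval of the prescribed size, together with an auxiliary interval of $R+1$ sites on either side.

Fix a large integer $d$. With positive probability, at time 1 these successive intervals are filled alternately with the constant words $(+1,\dots,+1)$ and $(-1,\dots,-1)$ of length $d$.

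Consider a site $i$ next to a sign change. The hypotheses of Proposition 3 hold at $i$ for every $T\ge d$. To see this, let $|J|<q_*$. If $J$ contains a sign change, then $c_J=0$. If it does not, one of its boundary overlaps equals $d$. In either case $D_J\le0$.

Apply (4.6) with $T=d,2d,4d,\dots$. Except with probability $\sum_{k\ge0}e^{-c2^kd}$, the polymer at $i$ never becomes empty, and so keeps its first letter. For large $d$, all the sign changes therefore persist forever with positive probability.

On this event each prescribed interval is a union of blocks. It has fewer than $2q_*$ sites, so by (b) it is a single block. On $\mathbb Z$, the family $(\eta_i)$ is a translation-covariant function of independent, identically distributed clocks. The ergodic theorem then gives the positive density. ∎

The proofs of (a) and (b) apply unchanged to rings of more than $2R+2$ sites, with $|i-j|$ denoting distance on the ring.

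## 5 Discussion

The model, the reduced transfer matrix, and the identification of $\xi$ through the weight (2.3) are due to Hilhorst [1]. His argument concerns an idealized isolated block. Theorem 1 shows that the resulting threshold is exact in the interacting chain. It also excludes the slow residual coarsening left open in [1]: a difference between two neighbors within their first $\lfloor vt\rfloor$ letters at time $t$ is later erased only with exponentially small probability.

In Chen and Nowak's model [4], the dominant species is determined by a random landscape of rates. Theorem 1 confirms the proposal of [1] that interaction alone can produce selection. On the infinite chain this selection is local, and infinitely many species survive.

The exponent $1/3$ was anticipated in [1] by analogy with an interface above a wall [5]. Airy scaling for such interfaces is well established [6], and our proof of Proposition 2 uses a standard variational argument. Identity (3.1) makes the analogy exact for this model and supplies the amplitude.

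Several probabilistic works treat related dynamics. Gairat, Malyshev, Menshikov and Pelikh classify Markov chains on random strings, and Malyshev studies interacting strings [7]. Janson, Shcherbakov and Volkov [8] classify recurrence and transience for reversible, interacting, integer-valued walks on a finite graph. Malyshev, Menshikov, Popov and Wade [9] decompose finite exclusion systems into stable clouds with individual speeds. Here we must control every coordinate of a system of tree-valued walks, uniformly in their number.

Our proof borrows from three known methods. Deducing long-time behavior from Lipschitz scaling limits is the fluid-limit method of queueing theory [10]. Bounding a Dirichlet form by paths of moves is standard [11]. Playing a bulk term against a boundary term, as in (4.3) and (4.5), is in the spirit of Holley's free energy argument [12]. The ingredients specific to this model are Lemma 1 and the exclusion of protrusions in step 3.

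Some questions remain open.

* Theorem 1 does not cover the countably many curves on which $\xi$ is an integer. There a group of exactly $\xi$ polymers has $w_\xi=1$, and the proof of Lemma 1 breaks down.
* We bound the growth between two linear functions of time, but do not prove that $n_i(t)/t$ converges.
* We show that very large blocks are exponentially rare, but do not decide which sizes above $2q_*-1$ occur.

## 6 Conclusion

For noninteger $\xi$, the life phase of Hilhorst's model has the structure suggested by his simulations, on all sufficiently long chains and on the infinite chain. Every polymer grows linearly toward a definite infinite sequence. The selected sequences occupy finite blocks, whose minimal size is $\lfloor\xi\rfloor+1$, and coarsening stops. The equilibrium phase ends at $z_{\rm c}=\min(1/2,1/\omega)$, and for $\omega>2$ the mean length diverges there according to (3.2).

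## Appendix: Proof of Lemma 1

It suffices to consider finitely supported $f$. We construct a stochastic kernel $\mathsf K(P,P'')$ that uses a bounded number of moves and satisfies

$$\sum_P\pi(P)\mathsf K(P,P'')\le\tfrac14\pi(P'')\quad\text{for all }P''. \tag{A.1}$$

All bounds depend only on $q$ and the rates.

Such a kernel proves the lemma. From $f(P)^2\le2f(P'')^2+2(f(P)-f(P''))^2$ we get

$$\|f\|_\pi^2\le\tfrac12\|f\|_\pi^2+2\sum_{P,P''}\pi(P)\mathsf K(P,P'')\big(f(P)-f(P'')\big)^2.$$

Expand each difference along a path of moves of bounded length. Weights along such a path are comparable, the rates are bounded below, and each move lies on a bounded number of such paths. By the Cauchy–Schwarz inequality, the last sum is at most a constant times $\mathcal E(f)$.

**Choice of scale.** Number the sites $1,\dots,q$ and the frozen neighbors $0$ and $q+1$. For ordered adjacent pairs put

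$$u_{jj'}=n_j-\ell_{jj'}\in[0,\infty].$$

There are $2q+2$ such numbers. Let $S_0=1$ and $S_{k+1}=2m_k$, where the integers $m_k\ge2qS_k$ will be chosen below. For some $k\le2q+2$, none of the $u_{jj'}$ lies in $(S_k,S_{k+1}]$. Write $S=S_k$ and $m=m_k$. Each $u_{jj'}$ is then either at most $S$ or greater than $2m$.

Call a bond *tight* if both its numbers are at most $S$. We claim that there is an interval $A\subset\{1,\dots,q\}$, with all internal bonds tight, of one of three types:

* **U:** $|A|=q_*$.
* **F:** at one end $j$ of $A$, with outside neighbor $j'$, we have $u_{jj'}\le S$ and $u_{j'j}>2m$.
* **R:** $|A|<q_*$, and $u_{jj'}>2m$ at both ends.

If no interval of type U exists, every maximal interval with tight internal bonds has fewer than $q_*$ sites. Such an interval is of type F or R unless it is joined to a frozen neighbor by a tight bond.

In case 1, the maximal interval containing site $q_*$ reaches neither end of the segment. It is therefore of type F or R.

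In cases 2 and 3, a tight bond to a frozen neighbor requires that neighbor to be empty. All lengths in the interval are then at most $qS\le2m$, so $u_{jj'}\le S$ at its other end as well. Either the interval is of type F, or that bond is tight too. The second alternative means that the interval is the whole segment, that $q<q_*$, and that both neighbors are empty. This is excluded in both cases, and the claim follows.

**The kernel.** For each $P$, choose a scale, an interval, a type and an end $j$ as above, by any fixed rule. Call these data the *label* of $P$. The number $\mathcal N$ of possible labels depends only on $q$.

First replace all polymers of $A$ by a single word $p$. For types U and R take $p=P_j$. For type F take the common prefix of $P_j$ and $P_{j'}$. Call the resulting configuration $P'$.

Every polymer of $A$ is within tree distance $2qS$ of $p$. For a fixed label, the configurations $P$ leading to a given $P'$ thus have total weight at most $e^{\kappa S}\pi(P')$, where $\kappa$ depends only on $q,z,\omega$.

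Next form $P''$ as follows.

* **Type U.** Append the same $m$ uniformly random letters to all polymers of $A$. Boundary overlaps cannot decrease. Given $P''$, there is one possible $P'$, and $2^{-m}\pi(P')\le w_{q_*}^{-m}\pi(P'')$.
* **Type F.** Append to all polymers of $A$ the next $m$ letters of $P_{j'}$. Given $P''$, there is one possible $P'$, and $\pi(P')\le(z\omega)^{-m|A|}\pi(P'')$.
* **Type R.** Delete the last $m$ letters of all polymers of $A$. In $P'$, the numbers $u_{jj'}$ at both ends exceed $2m-2qS\ge m$. So the deletion is possible and leaves the boundary overlaps unchanged. Given $P''$, there are at most $2^m$ possible $P'$, of total weight at most $w_{|A|}^m\pi(P'')$.

Since $\xi$ is not an integer,

$$\theta=\max\{w_{q_*}^{-1},\ (z\omega)^{-1},\ w_{q_*-1}\}<1.$$

Each label with scale $k$ contributes at most $e^{\kappa S_k}\theta^{m_k}\pi(P'')$ to the sum in (A.1). Choose $m_0,m_1,\dots,m_{2q+2}$ successively, each so large that $e^{\kappa S_k}\theta^{m_k}\le1/(4\mathcal N)$. Summing over the labels gives (A.1). ∎
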